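# ACCORDABILITY AND MISSING INFORMATION FOR CONSTRUCTIVE MARKOV CHAINS ON ARBITRARY STATE SPACES

Claude

*Autonomous unpublished manuscript*

Consider a chain $X_{n+1}=f(X_n,V_{n+1})$ indexed by $\mathbf Z$. For irreducible stationary chains on a countable set, Brossard and Leuridan proved that the innovations $V$ determine $X$ exactly when the states are pairwise accordable. We extend this criterion to arbitrary measurable maps on standard Borel spaces, and to chains that are neither stationary nor homogeneous. In each case, the number of trajectories left possible by $V$ equals the largest size of a pairwise non-accordable family. Counterexamples show that the natural simplifications of the criterion are false.

**Introduction.** Following [4], call $X=(X_n)_{n\in\mathbf Z}$ a constructive chain if $X_{n+1}=f(X_n,V_{n+1})$, where $f$ is measurable and the innovation $V_{n+1}$, of law $\beta$, is independent of $(X_k,V_k)_{k\le n}$. There is no initial time, so $V$ need not determine $X$. Let $N$ be the number of atoms of the law of $X$ given $V$ if this law is carried by a finite set, and let $N=\infty$ otherwise. Thus $V$ determines $X$ exactly when $N=1$.

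Let $\Phi_k(x)$ be the position at time $k$ of the trajectory started from $x$ at time $0$ and driven by $V$. Brossard and Leuridan call $x$ and $y$ *accordable* if $P[\Phi_k(x)=\Phi_k(y)]>0$ for some $k$. For an irreducible stationary chain on a countable set, their Theorem 9 says that $N=1$ if and only if all pairs are accordable. On a finite set, their Theorem 11 identifies $N$ with the largest number $M$ of pairwise non-accordable states. Chemnitz, Engel and Olicón-Méndez [5] extended the identity $N=M$ to countable sets.

As it stands, the criterion needs both countability and stationarity. The stationary chain $X_{n+1}=(X_n+V_{n+1})/2$ on $[0,1]$ is determined by its innovations, although distinct trajectories never meet. In the other direction, Section 2.3 of [4] gives a nonstationary chain with trivial tail and pairwise accordable states which is not determined.

Our purpose is to remove these hypotheses. Say that $x$ and $y$ are *accordable in density* if, with positive probability,
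$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \frac1n\operatorname{Card}\{0\le k<n: d(\Phi_k(x),\Phi_k(y))<\varepsilon\}>0 .$$
For the discrete metric, this is the definition of [4]. Our main result, Theorem 7, is that with this definition **$N=M$ for every stationary constructive chain on a standard Borel space**, once a null set of states is discarded. It assumes no irreducibility, continuity, compactness or contraction. For a positive Harris chain, no state has to be discarded.

The first part treats inhomogeneous chains. There we prove $N=M$ with sequences of states in place of states.

The second part treats stationary chains. After the main theorem, we show that the time average cannot be replaced by a suitably chosen single time. We also show that, unlike in the countable case, no criterion can depend on the null sets of $\beta$ alone.

The third part describes the missing information when $N$ is finite. It extends Theorems 11 and 13 of [4] and includes an application to threshold autoregressions.

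**1. Inhomogeneous chains.** Throughout, each state space is standard Borel and carries a separable metric, bounded by $1$, which generates its $\sigma$-field. Any such metric will do. Countable sets are given the discrete metric. The innovations take values in arbitrary measurable spaces. Natural filtrations are completed and are denoted by $\mathcal F^X_n$ and $\mathcal F^V_n$.

In this part $X_n$ takes values in $(E_n,d_n)$ and $X_{n+1}=f_n(X_n,V_{n+1})$. We assume only that $f_n$ is measurable and that $V_{n+1}$ is independent of $(X_k,V_k)_{k\le n}$. Write $f_{m,n}:E_m\to E_n$ for the random map obtained by iterating the recursion with $V_{m+1},\dots,V_n$.

1.1. *The trajectories compatible with the innovations.* Let $\nu$ be the law of $X$ given $V$, on $\mathbf E=\prod_nE_n$, and let $\nu_n$ be its marginal at time $n$. Enlarging the probability space, take *replicas* $X^1,X^2,\dots$ which, given $V$, are independent with law $\nu$. Two such copies are already used in the proof of Theorem 9 of [4]. Each $(X^i,V)$ has the law of $(X,V)$, and $N$ is almost surely the number of distinct replicas. Let $\mathcal G_n$ be the completed $\sigma$-field generated by $V$ and all the replicas up to time $n$.

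LEMMA 1. *For each $n$, the law of $(X_k)_{k\le n}$ given $V$ is $\mathcal F_n^V$-measurable, and $(V_k)_{k>n}$ is independent of $\mathcal G_n$. The number $N$ is almost surely constant. It equals $1$ if and only if $\mathcal F_n^X\subset\mathcal F_n^V$ for all $n$.*

PROOF. The first assertion holds because $(V_k)_{k>n}$ is independent of $(X_k,V_k)_{k\le n}$. The joint law given $V$ of the replicas up to time $n$ is then also $\mathcal F^V_n$-measurable, which gives the second.

We have $N\le k$ if and only if $P[X^1,\dots,X^{k+1}\text{ are distinct}\mid V]=0$. Two replicas which agree up to time $n$ agree forever, so this conditional probability is $\mathcal F_n^V$-measurable for every $n$. Kolmogorov's zero–one law shows that $N$ is constant. The last assertion follows from the first. □

When $N<\infty$, let $R_n$ be the set of atoms of $\nu_n$. It has at most $N$ points and contains $X_n$. Denote the Hausdorff distance by $\delta$. The next lemma takes the place of continuity: it controls the distance from a trajectory to $R_n$ through a deterministic function of a single state.

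LEMMA 2. *Suppose $N<\infty$, and let $n\in\mathbf Z$ and $\eta>0$. There exist $m<n$ and a set $\Xi$ of at most $N$ points, each a measurable function of $(V_{m+1},\dots,V_n)$, such that $\mathbb E\,\delta(\Xi,R_n)\le\eta$. The function*
$$g(x)=\mathbb E\,d_n(f_{m,n}(x),\Xi),\qquad x\in E_m,$$
*satisfies $\mathbb E\,g(X_m)\le\eta$.*

PROOF. Using a Borel embedding of $E_n$ in $[0,1]$, list the points of $R_n$ in increasing order, repeating the last one if necessary. This gives $N$ variables measurable for $\mathcal F_n^V$. By separability, each can be approximated in probability by finitely valued variables. Their level sets can in turn be approximated by events depending on finitely many innovations. This yields $\Xi$.

Since $X_m$ is independent of $(V_{m+1},\dots,V_n)$ and $X_n\in R_n$, we get $\mathbb E\,g(X_m)=\mathbb E\,d_n(X_n,\Xi)\le\eta$. □

1.2. *Accordability from the remote past.* Without stationarity, a starting point has to be replaced by a sequence of starting points indexed by time. The sequence need not satisfy any recursion.

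DEFINITION 3. Two deterministic sequences $\mathbf x,\mathbf y\in\mathbf E$ are *accordable* if
$$a(\mathbf x,\mathbf y):=\limsup_{n\to-\infty}\ \lim_{\varepsilon\downarrow0}\ \limsup_{m\to-\infty}P\big[d_n(f_{m,n}(x_m),f_{m,n}(y_m))<\varepsilon\big]>0.$$
For $B\subset\mathbf E$, let $M(B)\le\infty$ be the supremum of the sizes of the finite subsets of $B$ whose elements are pairwise non-accordable.

THEOREM 4. *There is a Borel set $\mathbf E_0\subset\mathbf E$ with $P[X\in\mathbf E_0]=1$ such that $N=M(B)$ for every Borel set $B\subset\mathbf E_0$ with $P[X\in B]=1$. In particular, $V$ determines $X$ if and only if the law of $X$ is carried by a Borel set of pairwise accordable sequences.*

PROOF. *Lower bound on $M(B)$.* By Lemma 1, the probability in Definition 3, evaluated at $(x_m,y_m)=(X^1_m,X^2_m)$, equals $P[d_n(X^1_n,X^2_n)<\varepsilon\mid\mathcal G_m]$. Let $m\to-\infty$, using reverse martingale convergence, and then let $\varepsilon\downarrow0$ along a sequence. The limit is $P[X_n^1=X_n^2\mid\mathcal G_{-\infty}]$, where $\mathcal G_{-\infty}=\bigcap_m\mathcal G_m$.

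As $n\to-\infty$, the events $[X_n^1=X_n^2]$ decrease to $[X^1=X^2]$, which belongs to $\mathcal G_{-\infty}$. Hence
$$a(X^1,X^2)=\mathbf 1_{[X^1=X^2]}\quad\text{almost surely.}$$
Distinct replicas are therefore non-accordable. They all lie in $B$ almost surely, so $M(B)\ge N$ for every $B$ of full measure. If $N=\infty$, take $\mathbf E_0=\mathbf E$.

*Upper bound.* Suppose $N<\infty$. Put $u_{k,n}(x)=\mathbb E\,d_n(f_{k,n}(x),R_n)$ and
$$\mathbf E_0=\{\mathbf x:\ u_{k,n}(x_k)\to0\text{ as }k\to-\infty,\text{ for every }n\}.$$
Fix $n$ and $\eta$, and take $m$ and $g$ from Lemma 2. For $k\le m$, the triangle inequality and the independence of the innovations give
$$u_{k,n}(x)\le\eta+\mathbb E\,g(f_{k,m}(x)).\tag{1}$$
At $x=X_k$, the last term is the reverse martingale $\mathbb E[g(X_m)\mid\mathcal F^X_k]$, whose limit has mean at most $\eta$. So $\mathbb E[\limsup_k u_{k,n}(X_k)]\le2\eta$. As $\eta$ is arbitrary, $P[X\in\mathbf E_0]=1$.

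Now take $\mathbf x^0,\dots,\mathbf x^N\in\mathbf E_0$, and fix $n$ and $\varepsilon$. With probability tending to $1$ as $m\to-\infty$, all $N+1$ points $f_{m,n}(x^i_m)$ are at distance less than $\varepsilon/2$ from $R_n$. Two of them are then at distance less than $\varepsilon$ from each other. Taking the three limits gives $\sum_{i<j}a(\mathbf x^i,\mathbf x^j)\ge1$. Thus $M(\mathbf E_0)\le N$. □

1.3. *Example: countable state spaces.* Here the set of sequences can be read from the transition probabilities and the marginal laws.

COROLLARY 5. *Suppose the $E_n$ are countable and $\bigcap_n\mathcal F_n^X$ is trivial. Let $B$ be the set of sequences $\mathbf x$ such that, for all $n$ and $z\in E_n$,*
$$P[f_{m,n}(x_m)=z]\to P[X_n=z]\quad\text{as }m\to-\infty.$$
*Then $N=M(B)$.*

PROOF. Reverse martingale convergence gives $P[X\in B]=1$. For $\mathbf x\in B$, the convergence holds in total variation by Scheffé's lemma. When $N<\infty$, (1) then gives $\limsup_ku_{k,n}(x_k)\le2\eta$. So $B\subset\mathbf E_0$. □

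This accounts for the example in Section 2.3 of [4]. There $f(x,v)=(|x|-1)\operatorname{sgn}(xv)$ for $x\ne0$, the innovations are symmetric and nonzero, and $X_m$ is uniform on $\{-m,m\}$ for $m<0$. The sequences $x_m=|m|$ and $y_m=-|m|$ belong to $B$. Their images at any negative time are opposite and nonzero, so they are not accordable.

**2. When do the innovations determine a stationary chain on an arbitrary state space?** From now on the space $(E,d)$, the map $f$ and the law $\beta$ do not depend on time, and every $X_n$ has law $\pi$. The process $(X,V)$ is then stationary. By uniqueness of conditional laws, $\nu$ commutes with the shift, so $V$ and the replicas are jointly stationary. We write $f_v=f(\cdot,v)$, $\Phi_k=f_{0,k}$ and $\Phi(x)=(\Phi_k(x))_{k\ge0}$.

2.1. *Earlier criteria.* The general criteria in the literature concern laws of pairs of chains. Aldous and Bandyopadhyay [1] showed that $N=1$ if and only if every invariant law of the two-point motion with marginals $\pi$ lives on the diagonal. They also characterized $N=1$ by convergence to the diagonal from $\pi\otimes\pi$. Their continuity assumption is removed in [4] and [14], and Laurent [12] gives a self-joining criterion for inhomogeneous chains. These criteria ask for complete synchronization. Accordability asks only for an event of positive probability, and it also computes $N$.

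The criteria in terms of states that we know of are for countable spaces [2, 4, 5] or for continuous maps. For group actions on compact spaces, Furstenberg [9] showed that the conditional laws of all stationary measures are Dirac masses exactly when the action is mean proximal. This is a form of condition (3) below, and it essentially covers the case $N=1$ under hypothesis (F) below. Under local stability assumptions, Le Jan [13] proved that $N$ is finite, and Newman [16, 17] characterized synchronization. Flandoli, Gess and Scheutzow [7] gave sufficient conditions for synchronization. For continuous mixing systems they also proved that $R_n$ attracts points in probability, and Lemma 9 is a measurable, pathwise counterpart of that result.

2.2. *The criterion.* For sequences $u,u'\in E^{\mathbf N}$, set
$$\rho(u,u')=\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\frac1n\operatorname{Card}\{k<n:d(u_k,u'_k)<\varepsilon\}.$$

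DEFINITION 6. Two states $x,y$ are *accordable in density* if $P[\rho(\Phi(x),\Phi(y))>0]>0$. For $B\subset E$, define $M(B)$ from this relation as in Definition 3.

The following two hypotheses are used only to remove the exceptional set.

- (H) The transition kernel of $X$ is positive Harris recurrent.
- (F) The space $E$ is compact, the maps $f_v$ are continuous, and $\pi$ is the only invariant law.

In both cases, for **every** $x\in E$,
$$\frac1n\sum_{k<n}g(\Phi_k(x))\to\int g\,d\pi\quad\text{almost surely.}\tag{2}$$
Under (H) this holds for bounded measurable $g$ ([15], Theorem 17.1.7). Under (F) it holds for continuous $g$ (Breiman [3]).

THEOREM 7. *For every stationary constructive chain, there is a Borel set $E_0$ with $\pi(E_0)=1$ such that*
$$N=M(B)\quad\text{for every Borel set }B\subset E_0\text{ with }\pi(B)=1,$$
*and such that the following conditions are equivalent.*

(1) *The states of $E_0$ are pairwise accordable in density.*

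(2) *$\mathcal F_n^X\subset\mathcal F_n^V$ for all $n$.*

(3) *For all $x,y\in E_0$, almost surely $\frac1n\sum_{k<n}d(\Phi_k(x),\Phi_k(y))\to0$.*

(4) *There are Borel sets $A$ and $B$, with $\pi(A)>0$ and $\pi(B)=1$, such that each state of $A$ is accordable in density with each state of $B$.*

*Under* (H) *or* (F)*, one can take $E_0=E$.*

An irreducible positive recurrent chain on a countable set satisfies (H). The theorem therefore contains the accordability criterion of [4] and the identity $N=M$ of [4, 5].

The proof uses two lemmas. The first says that distinct replicas stay apart. The second says that trajectories started from other points follow the replicas.

LEMMA 8. *Almost surely, for all $n$,*
$$\rho(\Phi(X_0^1),\Phi(X_0^2))=\mathbf 1_{[X_n^1=X_n^2]}=\mathbf 1_{[X^1=X^2]}.$$
*Consequently the $X_0^i$ take exactly $N$ distinct values, and no two of these values are accordable in density.*

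PROOF. The events $[X^1_n=X^2_n]$ increase with $n$ and have the same probability. Up to null sets, they all equal the shift-invariant event $[X^1=X^2]$.

Let $\mathcal I$ be the invariant $\sigma$-field of $(X^1,X^2)$. By Birkhoff's theorem, the frequency of $[d(X_k^1,X_k^2)<1/j]$ converges to $P[d(X_0^1,X_0^2)<1/j\mid\mathcal I]$. As $j\to\infty$, this decreases to $P[X_0^1=X_0^2\mid\mathcal I]=\mathbf 1_{[X^1=X^2]}$, which proves the formula.

By Lemma 1, $(X_0^1,X_0^2)$ is independent of the maps $(\Phi_k)_{k\ge0}$. Fubini's theorem shows that almost every value $(x,y)$ of this pair with $x\ne y$ satisfies $P[\rho(\Phi(x),\Phi(y))>0]=0$. □

LEMMA 9. *Suppose $N<\infty$. For $\pi$-almost every $x$, and for every $x$ under* (H) *or* (F),
$$\frac1n\sum_{k<n}d(\Phi_k(x),R_k)\to0\quad\text{almost surely.}\tag{3}$$

PROOF. Let $L(x)$ be the upper limit of these averages, and fix $\eta>0$. Lemma 2 and stationarity provide $l\ge1$ and sets $\Xi_k=\Xi(V_{k-l+1},\dots,V_k)$ with $\mathbb E\,\delta(\Xi_k,R_k)\le\eta$. The function $g(x)=\mathbb E\,d(\Phi_l(x),\Xi_l)$ satisfies $\int g\,d\pi\le\eta$. Put $Z_k=d(\Phi_{k+l}(x),\Xi_{k+l})$. Then
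$$d(\Phi_{k+l}(x),R_{k+l})\le Z_k+\delta(\Xi_{k+l},R_{k+l}).$$
The last term is a stationary function of the i.i.d. sequence $V$, so its averages converge to a constant at most $\eta$.

The variable $Z_k$ depends only on $V_1,\dots,V_{k+l}$, and $\mathbb E[Z_k\mid V_1,\dots,V_k]=g(\Phi_k(x))$. Along each residue class modulo $l$, the variables $Z_k-g(\Phi_k(x))$ are thus bounded martingale differences. Their averages tend to $0$, and so, for every $x$,
$$L(x)\le\eta+\limsup_n\frac1n\sum_{k<n}g(\Phi_k(x))\quad\text{almost surely.}$$

When $x$ is drawn from $\pi$ independently of $V$, the sequence $\Phi(x)$ is stationary. Birkhoff's theorem gives $\int\mathbb E\,L(x)\,\pi(dx)\le2\eta$.

Under (H), formula (2) gives $L(x)\le2\eta$ almost surely for every $x$. The same holds under (F), since $g$ is then continuous by dominated convergence. Let $\eta\to0$. □

PROOF OF THEOREM 7. If $\pi(B)=1$, all the $X_0^i$ belong to $B$ almost surely, and Lemma 8 gives $M(B)\ge N$. If $N=\infty$, take $E_0=E$.

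If $N<\infty$, let $E_0$ be the set of states satisfying formula (3), which is Borel by Fubini's theorem. Take $x_0,\dots,x_N\in E_0$ and $\varepsilon>0$. Almost surely, for a set of times $k$ of density $1$, every $\Phi_k(x_i)$ is at distance less than $\varepsilon/2$ from $R_k$. At each such time, two of these points are at distance less than $\varepsilon$. Upper density is subadditive, so letting $\varepsilon\downarrow0$ gives
$$\sum_{i<j}\rho(\Phi(x_i),\Phi(x_j))\ge1\quad\text{almost surely.}$$
Some pair is therefore accordable in density, and $M(E_0)\le N$.

We turn to the four conditions. Under condition (2), each $R_k$ is a single point, so condition (3) follows from the definition of $E_0$. The implications (3) $\Rightarrow$ (1) $\Rightarrow$ (4) are immediate. Finally, suppose $N\ge2$, $\pi(A)>0$ and $\pi(B)=1$. With positive probability, $X_0^1\in A$ and some $X_0^i\in B$ differs from it. By Lemma 8, condition (4) fails. □

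2.3. *Two counterexamples.* In the countable case, accordability can be checked at a single time, and it is unchanged when $\beta$ is replaced by an equivalent law. One would like a general criterion with these features. We show that both are lost, even when the $X_n$ are independent and both (H) and (F) hold.

Let $E$ be a compact metrizable abelian group with an invariant metric, and let $(A_j)$ be a countable family of continuous endomorphisms. Take $V_n=(J_n,U_n)$, where $U_n$ has the Haar law and is independent of $J_n$. We call
$$X_{n+1}=A_{J_{n+1}}X_n+U_{n+1}$$
an *affine chain*. The $X_n$ are independent with the Haar law, and
$$\Phi_k(x)-\Phi_k(y)=A_{J_k}\cdots A_{J_1}(x-y).$$

PROPOSITION 10. *There is an affine chain with $N=\infty$ such that, for all states $x,y$ and all $\varepsilon>0$, some deterministic time $l$ satisfies*
$$P[d(\Phi_l(x),\Phi_l(y))<\varepsilon]>1-\varepsilon.$$

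PROOF. Start with $k_1=1$, $p_1=1/2$ and $t_0=0$. For $j\ge1$, choose successively an integer $t_j>t_{j-1}$ with $(1-p_j)^{t_j}\le2^{-j}$ and an integer $k_{j+1}>t_j(k_1+\dots+k_j)$. Then put
$$l_j=2^{k_{j+1}}+t_j,\qquad p_{j+1}=2^{-j-1}/l_j.$$
Let $P[J_1=j]=p_j$ for $j\ge1$, and give the remaining mass to $0$. Since $(l_j)$ increases, $P[J_1>j]\le2^{-j}/l_j$.

Let $F_j$ be the field with $2^{k_j}$ elements and $\theta_j$ a generator of its multiplicative group. Choose a surjective $\mathbf F_2$-linear map $L_j:F_{j+1}\to F_1\times\dots\times F_j$. On $E=\prod_{i\ge1}F_i$, define
$$(A_jz)(i)=\theta_iz(i)\ \text{ for }i>j,\qquad \big((A_jz)(1),\dots,(A_jz)(j)\big)=L_j(z(j+1)).$$
For $j=0$ only the first formula applies.

Each coordinate of $A_jz$ is a surjective linear function of a single coordinate of $z$. Compositions have the same property. So, for all $i$ and $m\ge1$, the coordinate $X_0(i)$ is uniform on $F_i$ given $(V_k)_{k>-m}$. It is thus independent of $V$. Hence $N\ge2^{k_i}$ for every $i$, and $N=\infty$.

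Now fix $z=x-y$ and $j\ge1$. By the choice of $k_{j+1}$, the $t_j$ linear maps $w\mapsto L_j(\theta_{j+1}^tw)$, $0\le t<t_j$, vanish at a common nonzero vector. Multiplication by $\theta_{j+1}$ permutes the nonzero vectors in a single cycle. There is therefore an integer $s$ with $0\le s<2^{k_{j+1}}$ such that
$$L_j\big(\theta_{j+1}^{\,s+t}z(j+1)\big)=0\qquad(0\le t<t_j).$$
If $z(j+1)=0$, take $s=0$.

Let $l=s+t_j\le l_j$. With probability at least $1-2^{1-j}$, none of $J_1,\dots,J_l$ exceeds $j$ and one of $J_{s+1},\dots,J_l$ equals $j$. On this event, coordinate $j+1$ of the difference is $\theta_{j+1}^nz(j+1)$ at each time $n\le l$. Every use of $A_j$ at times $s+1,\dots,l$ then sets the first $j$ coordinates to zero, and the maps $A_i$ with $i<j$ keep them at zero. So $\Phi_l(x)$ and $\Phi_l(y)$ agree on their first $j$ coordinates. It remains to take $j$ large. □

Synchronization is known to depend on the probabilities of the maps in some examples, through the sign of a Lyapunov exponent [10]. The dependence can be much less regular than a threshold.

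PROPOSITION 11. *Let $D$ be any $G_\delta$ subset of $(0,1)$. There are two endomorphisms $A_0,A_1$ such that the affine chain with $J_n$ Bernoulli of parameter $p\in(0,1)$ is determined by its innovations if and only if $p\in D$.*

PROOF. Write $(0,1)\setminus D$ as a union of at most countably many nonempty compact sets $C_i$. Put
$$S=\{(i,n,k): n\ge1,\ 0\le k\le n,\ \operatorname{dist}(k/n,C_i)\le n^{-1/3}\}$$
and $E=(\mathbf Z/2\mathbf Z)^S$. Let $(A_jz)(i,n,k)$ be $z(i,n+1,k+j)$ if this triple belongs to $S$, and $0$ otherwise.

Given $s=(i,n,k)\in S$, consider the walk $s_m=(i,n+m,k+T_m)$, where $T_m=J_0+\dots+J_{-m+1}$. If the walk leaves $S$, the recursion expresses $X_0(s)$ in terms of $V$. As long as it stays in $S$, $X_0(s)$ is the sum of $X_{-m}(s_m)$ and a function of $V_{-m+1},\dots,V_0$. By martingale convergence, $P[X_0(s)=0\mid V]=1/2$ on the event that the walk never leaves. So $N=1$ if and only if the walk leaves $S$ almost surely from every starting point.

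If $p\in D$, it does so by the law of large numbers. If $p\in C_i$, start from $(i,n,\lfloor np\rfloor)$. The walk stays in $S$ provided that $1+|T_m-mp|\le(n+m)^{2/3}$ for all $m\ge0$. Since $T_m-mp=o(m^{2/3})$ almost surely, this has positive probability for large $n$. □

For instance, the innovations may determine the chain exactly when $p$ is irrational.

**3. The missing information for an ergodic chain.** In this part $X$ is stationary and ergodic, as is automatic under (H) or (F). The process $(X,V)$ is then ergodic too ([11], Theorem I.2.1).

3.1. *Recovering the conditional law.* On a finite set, [4] obtains $R_0$ as the limit of the images $f_{-k,0}(E)$. On an infinite set these images can remain too large. Any non-accordable family of maximal size can be used in place of $E$.

PROPOSITION 12. *Suppose $N<\infty$. The law of $X_0$ given $V$ is uniform on the $N$ points of $R_0$. If $Q\subset E_0$ consists of $N$ states, no two of which are accordable in density, then*
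$$\frac1n\sum_{k<n}\mathbb E\,\delta\big(f_{-k,0}(Q),R_0\big)\to0.$$

PROOF. Uniformity follows by the argument of [13] and of Theorem 3 of [4]. By Lemma 8, $\nu_n\{X_n\}$ does not depend on $n$. It is constant by ergodicity, so all atoms have the same mass.

Suppose that the points $\Phi_k(x)$, $x\in Q$, are at distance less than $\varepsilon$ from $R_k$ and at least $2\varepsilon$ from one another. Their nearest points in $R_k$ are then distinct and exhaust $R_k$, so $\delta(\Phi_k(Q),R_k)<\varepsilon$. By formula (3) and the assumption on $Q$, the upper density of the remaining times tends to $0$ with $\varepsilon$, almost surely. Hence $\frac1n\sum_{k<n}\delta(\Phi_k(Q),R_k)\to0$ almost surely. Take expectations and shift the $k$th term by $-k$. □

3.2. *Basins of equal weight.* In many examples, trajectories approach each other in a stronger sense than that of Definition 6. Call *merging relation* a Borel equivalence relation $\approx$ on $E^{\mathbf N}$ with two properties:

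- $u\approx u'$ if and only if $(u_{k+1})_{k\ge0}\approx(u'_{k+1})_{k\ge0}$;
- $u\approx u'$ implies $\frac1n\sum_{k<n}d(u_k,u'_k)\to0$.

Examples are eventual equality, convergence of $d(u_k,u_k')$ to $0$, and convergence at some exponential rate. We show that if such a relation occurs for a non-negligible set of pairs, then it accounts for all accordability.

THEOREM 13. *Let $\approx$ be a merging relation such that*
$$\iint P[\Phi(x)\approx\Phi(y)]\,\pi(dx)\,\pi(dy)>0.\tag{4}$$
*Then $N<\infty$. Almost surely, the $N$ basins $\{x:\Phi(x)\approx\Phi(a)\}$, $a\in R_0$, are disjoint and each has $\pi$-measure $1/N$.*

*Moreover, there is a Borel set $E_1$ with $\pi(E_1)=1$ such that two states $x,y\in E_1$ are accordable in density if and only if $P[\Phi(x)\approx\Phi(y)]>0$. Under* (H)*, one can take $E_1=E$.*

PROOF. Each sequence $v=(v_1,v_2,\dots)$ of innovations divides $E$ into classes of states whose trajectories merge. Let $W(v)$ be the largest $\pi$-measure of a class. It is measurable, being the $L^\infty(\pi)$ norm of $x\mapsto\pi(\text{class of }x)$.

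If $C$ is a class for $v$, then $f_u^{-1}(C)$ is empty or a class for the sequence $(u,v)$. Invariance of $\pi$ gives
$$\pi(C)=\int\pi(f_u^{-1}(C))\,\beta(du).\tag{5}$$
Hence $W(v)\le\int W(u,v)\,\beta(du)$. Both sides have the same mean, so equality holds almost everywhere. The variable $W(u,v)$ and its conditional expectation $W(v)$ have the same second moment, so they are equal. By ergodicity of $V$, $W$ is a constant $w$, and $w>0$ by (4).

Call a class of measure $w$ *full*. The classes at time $n$ are those defined by $(V_k)_{k>n}$. For almost every $v$, the integrand in (5) is at most $w$ for almost every $u$. It follows that, almost surely,
$$\text{the preimage under }f_{V_1}\text{ of each full class at time 1 is a full class at time 0.}\tag{6}$$

Let $\Gamma_n$ be the event that $X_n$ lies in a full class at time $n$. By (6), $\Gamma_1\subset\Gamma_0$, so by stationarity $\Gamma_0$ is invariant up to a null set. Its probability is at least $w$, because $X_0$ is independent of $(V_k)_{k>0}$. By ergodicity its probability is $1$. Thus the full classes cover $E$ up to a $\pi$-null set, and there are $1/w$ of them.

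Next, fix $y$ and let $C(y)$ be its class at time $0$. As $m\to\infty$, martingale convergence gives
$$\pi\big(f_{-m,0}^{-1}(C(y))\big)=P[X_0\in C(y)\mid (V_k)_{k>-m}]\to\nu_0(C(y)).$$
If $C(y)$ is full, the left side equals $w$, by repeated use of (6). Integrating in $y$ with respect to $\pi$, we see that almost surely every full class has $\nu_0$-measure $w$.

By Lemma 8, replicas which merge are equal. So $\nu_0\otimes\nu_0$ gives no mass to pairs of distinct points in the same class, and $\nu_0$ restricted to a full class is a point mass. Therefore $N=1/w$, and the basins are exactly the full classes.

Let $h(x)$ be the probability that $x$ lies in a basin, and put $E_1=\{h=1\}$. Fubini's theorem gives $\pi(E_1)=1$. By (6), $h(x)\ge\mathbb E\,h(\Phi_k(x))$ for all $k$. Under (H), averaging in $k$ and applying formula (2) gives $h=1$ everywhere.

Finally, let $x,y\in E_1$. Almost surely they lie in the basins of some $a,b\in R_0$. If $a=b$, their trajectories merge and $\rho(\Phi(x),\Phi(y))=1$. If $a\ne b$, they do not merge. In that case the second property of $\approx$ and Lemma 8 give $\rho(\Phi(x),\Phi(y))=\rho(\Phi(a),\Phi(b))=0$. □

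REMARKS.

- Take eventual equality for $\approx$. For a positive Harris chain on any standard Borel space, the identity $N=M$ then holds with the *original* definition of [4], as soon as the accordable pairs are not $\pi\otimes\pi$-negligible.
- On a finite set, equality of the weights goes back to Friedman [8], and for uniform $\pi$ it is Theorem 13 of [4]. Basins of locally stable continuous systems are studied in [13, 17].

AN EXAMPLE WHERE (4) HOLDS. Doukhan and Truquet [6] ask whether a negative Lyapunov exponent makes an autoregression a function of its innovations. They also raise the case of threshold models. Consider the two-regime model $X_{n+1}=r(X_n)+V_{n+1}$ on $\mathbf R$, where
$$r(x)=a_-x+b_-\ \ (x<0),\qquad r(x)=a_+x+b_+\ \ (x\ge0).$$
The map $r$ may be discontinuous, and it may expand on one side. Suppose that $V_1$ has a bounded, everywhere positive density, that an invariant law $\pi$ exists, and that
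$$\pi((-\infty,0))\log|a_-|+\pi([0,\infty))\log|a_+|<0.$$
*Then $V$ determines $X$, and any two given trajectories almost surely merge at an exponential rate.*

Indeed, every transition law is equivalent to Lebesgue measure, so (H) holds. By the ergodic theorem, $\Lambda_n=|r'(X_0)\cdots r'(X_{n-1})|$ decays exponentially. The law $\pi$ has a bounded density, so almost surely $X_n$ never vanishes and, by the Borel–Cantelli lemma, $|X_n|\ge n^{-2}$ eventually. There is thus a random $H>0$ with $H\Lambda_n<|X_n|$ for all $n\ge0$. A trajectory started within $H$ of $X_0$ always stays on the same side of $0$ as $X$, and merges with it exponentially.

Hence there are a constant $c>0$ and a set $B$ of positive Lebesgue measure such that all pairs with $x\in B$ and $|x-y|<c$ merge exponentially with positive probability. Every pair can reach such a position. One of the slopes has modulus less than $1$. With positive probability, the innovations keep both points in the corresponding half-line until their distance is less than $c$, and then send the first point into $B$. All pairs therefore merge with positive probability, and Theorems 7 and 13 give the claim.

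AN EXAMPLE WHERE (4) FAILS FOR EVERY MERGING RELATION. Consider the affine chain on $(\mathbf Z/2\mathbf Z)^{\mathbf N}$ with
$$A_jz=\big(z(0)+z(j),\,0,\,z(1),\,z(2),\dots\big),\qquad P[J_1\ge j]=j^{-1/2}\quad(j\ge1).$$
The coordinates $X_0(i)$ with $i\ge1$ are functions of $V$. The coordinate $X_0(0)$ is uniform given $(V_k)_{k>-m}$ for every $m$, so it is independent of $V$. Thus $N=2$.

Let $z=x-y$ have a proportion $1/2$ of ones, as it does for almost every pair. Coordinates $1,\dots,n$ of $\Phi_n(x)-\Phi_n(y)$ vanish. Coordinate $0$ changes at step $n+1$, independently of the other steps, with probability
$$q_n=\sum_{i\ge1:\ z(i)=1}P[J_1=n+i].$$
Keeping only the terms $i\le n$ for the lower bound, we get $cn^{-1/2}\le q_n\le n^{-1/2}$ for some $c>0$ and all large $n$.

Encode this coordinate at time $n$ by a sign $\sigma_n$. For $n<n'$ we have $\mathbb E[\sigma_n\sigma_{n'}]=\prod_{n\le k<n'}(1-2q_k)$, so the averages of $\sigma_n$ tend to $0$ in $L^2$. Along a subsequence they tend to $0$ almost surely. Hence, almost surely, $\rho(\Phi(x),\Phi(y))\ge1/2$, while the average distance does not tend to $0$.

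This has two consequences for Theorem 7. Accordability of $\pi\otimes\pi$-almost all pairs does not imply $N=1$. And if Definition 6 required the average distance to tend to $0$ with positive probability, this chain would have $M=\infty$ although $N=2$.
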